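# The L2 formula on nonuniform meshes: the sharp uniform step-ratio bound and optimal $H^1$ convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the variable-step L2 formula for the Caputo derivative is positive definite for every order $\alpha\in(0,1)$ when the step ratios lie in $[1/10,\,4.8645\ldots]$. The upper endpoint is the best possible one independent of $\alpha$, and the lower endpoint cannot be replaced by $1/100$. The best previous intervals were $[0.3960,\,4.660]$ and $[1,\,4.7476]$. We also show that on quasi-graded meshes whose ratios oscillate arbitrarily in this range, the discrete solution operator satisfies the same kernel bound as the continuous one. This gives $H^1$ convergence of the optimal order $3-\alpha$.

## 1. Introduction

### 1.1 Setting

Fix $0<\alpha<1$ and a mesh $0=t_0<\dots<t_N=T$. Put

$$I_k=(t_{k-1},t_k],\quad \tau_k=|I_k|,\quad \rho_k=\frac{\tau_k}{\tau_{k-1}},\quad \omega(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad p=-\omega'.$$

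Let $(u^k)$ be a sequence in a real Hilbert space $H$, and let $\delta_ku=u^k-u^{k-1}$. Let $\Pi_ju$ be the quadratic interpolant at $t_{j-1},t_j,t_{j+1}$. Define $U_n=u^0$ on $(-\infty,0]$, $U_n=\Pi_ju$ on $I_j$ for $j<n$, and $U_n=\Pi_{n-1}u$ on $I_n$. For $n=1$ use the linear interpolant on $I_1$. The L2 formula, also called the fractional BDF2 formula, is

$$L_nu=\int_0^{t_n}\omega(t_n-s)U_n'(s)\,ds=\int_{-\infty}^{t_n}p(t_n-s)\big(u^n-U_n(s)\big)\,ds. \tag{1}$$

Energy estimates for the L2 scheme rest on the positivity of

$$\mathcal B_n(u)=\sum_{k=1}^n\langle L_ku,\delta_ku\rangle .$$

### 1.2 Known results

Let $\phi(\rho)=(\rho^{2-\alpha/2}-\rho)/(1+\rho)$. On $[1,\infty)$ it increases from $0$ to $\infty$. Positivity of $\mathcal B_n$ is known in the following ranges.

| Source | Lower endpoint | Upper endpoint | Upper endpoint valid for all $\alpha$ |
|---|---|---|---|
| Quan–Wu [1] | $0.4573\ldots$ | $3.5615\ldots$ | $3.5615$ |
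| Liao–Liu–Zhao [2] | $0.3960$ | root of $\phi=\frac1\alpha$ | $4.660$ |
| Li–Ding [3] | $1$ | root of $\phi=\frac1\alpha+\frac{2^{-\alpha}\alpha+1/2-\alpha}{1+\rho}$ | $4.7476$ |

Under conditions coupling consecutive ratios, [1] also admits ratios in $(0.3563,4.1554)$ and a larger first ratio $\rho_2$. All three papers use monotonicity of the discrete kernels, which is the source of their lower bounds.

For convergence, Quan and Wu [1] proved order $(5-\alpha)/2$ in $H^1$ on modified graded meshes with grading parameter $r>5/\alpha-1$. They suggested that the true order is $\min\{r\alpha,3-\alpha\}$. Kopteva [4] proved sharp pointwise-in-time bounds on quasi-graded meshes with $\rho_k\ge\rho_{k+1}\ge1$. Quan, Wang, Wang and Yang [5] proved optimal $L^2$ bounds on all meshes with $0.86\le\rho_k\le1.16$.

### 1.3 New results

Let $R=4.864536\ldots$ be the positive root of $R^{3/2}=1+2R$, the constant known from the classical BDF2 method [6]. Define $R_\alpha>1$ by

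$$\phi(R_\alpha)=\frac1\alpha+\frac25(1-\alpha).$$

**Theorem 1 (positivity).** *Let $\mathcal I$ be either $[1/10,R]$ or $[1/5,R_\alpha]$. There are $G,\varepsilon>0$, depending only on $\alpha$ and this choice, with the following property. Put $\mathcal G_0=0$ and*

$$\mathcal G_n=\int_{-\infty}^{t_{n-1}}p(t_n-s)\|u^n-U_n(s)\|^2ds+\frac{\alpha G}{\Gamma(3-\alpha)}\tau_n^{-\alpha}\|\delta_nu\|^2 .$$

*Then for $n=1$, and for every $n\ge2$ with $\rho_n\in\mathcal I$,*

$$2\langle L_nu,\delta_nu\rangle\ge\mathcal G_n-\mathcal G_{n-1}+\varepsilon\,\tau_n^{-\alpha}\|\delta_nu\|^2. \tag{2}$$

*In particular, if all ratios lie in $\mathcal I$, then $\mathcal B_n(u)\ge\frac\varepsilon2\sum_{k\le n}\tau_k^{-\alpha}\|\delta_ku\|^2$.*

For each $\alpha$, the interval $[1/5,R_\alpha]$ strictly contains all three intervals in the table. For [3] this follows from $2^{-\alpha}\alpha+\frac12-\alpha\le\frac12(1-\alpha^2)\le1-\alpha$ and $1+\rho>5$.

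The long-time $H^1$ stability theorem of [1] therefore extends to these ranges. Let $L_nu=\Delta u^n+f(t_n)$ with zero Dirichlet data on a bounded domain with Poincaré constant $C_\Omega$. Put $C_f=2\sup_t\|f\|_{L^2}+\operatorname{Var}_{L^2}f$. Testing with $\delta_ku$ and summing by parts gives $\|\nabla u^n\|^2\le\|\nabla u^0\|^2+2C_\Omega C_f\max_{k\le n}\|\nabla u^k\|$. Hence $\|\nabla u^n\|\le\|\nabla u^0\|+2C_\Omega C_f$ for all $n$.

**Theorem 2 (sharpness).**

1. *If all ratios equal some $\rho>R$, there is an $n$ such that $\mathcal B_n$ is indefinite for all $\alpha$ close to $1$.*
2. *For every $\alpha$, positivity requires a positive lower bound on the ratios. For $\alpha=1/2$, it fails on a mesh with ratios $1/100,1,\dots,1$.*

For convergence we assume

$$\tau_j\le\Lambda\tau_i\ \text{ whenever } j\le2i,\qquad\qquad \rho_n\in\mathcal I\ \text{ for } n>K, \tag{3}$$

where $\Lambda,K\ge1$ are arbitrary constants. This includes standard and modified graded meshes with any $r\ge1$. It also includes rough meshes such as $\tau_k\propto\theta_kk^{r-1}$ with arbitrary $\theta_k\in[1,4.8]$.

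Let $A\ge0$ be self-adjoint on $H$. Let $0\le\nu<1$ and $\eta=\alpha(1-\nu)$.

**Theorem 3 (kernel bound).** *Assume (3). If $e^0=0$ and $L_ne+Ae^n=f^n$, then*

$$\|A^\nu e^n\|\le C\sum_{k=1}^n\tau_k\,(t_n-t_{k-1})^{\eta-1}\|f^k\|,\qquad C=C(\alpha,\nu,\Lambda,K).$$

**Corollary 4 (error bound).** *Assume (3). Let $u\in C([0,T];H)\cap C^3((0,T];H)$ solve $\partial_t^\alpha u+Au=f$, with $\|\partial_t^lu(t)\|\le Mt^{\alpha-l}$ for $l=1,3$. Let $L_nu+Au^n=f(t_n)$ and $u^0=u(0)$. Then*

$$\|A^\nu(u(t_n)-u^n)\|\le CM\,t_n^{\eta-1}\sum_{j=1}^n\tau_j\,j^{\alpha-3}. \tag{4}$$

*In particular, let $A=-\Delta$ with Dirichlet conditions and $\tau_k\simeq N^{-r}k^{r-1}$, $r\ge1$.*

- *If the derivative bounds hold in $H_0^1$, the maximal $H^1$ error is $O(N^{-\min\{r\alpha,\,3-\alpha\}})$.*
- *If they hold only in $L^2$, it is $O(N^{-\min\{r\alpha/2,\,3-\alpha\}})$.*
- *In both cases the $H^1$ error at time $T$ is $O(N^{-(3-\alpha)})$ for $r>3-\alpha$.*

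The first rate is the one suggested in [1]. The second reaches order $3-\alpha$ under the regularity assumptions used there. Unlike [4] and [5], we need the ratios to be neither monotone nor close to $1$.

We do not determine the exact positivity region for a fixed $\alpha$. Also, [5] does not need the first condition in (3), so neither that result nor Corollary 4 contains the other.

The integral in $\mathcal G_n$ is modelled on the continuous energy of Quan, Tang, Wang and Yang [7], and the scaling of increments comes from [2, 6]. The new step is to evaluate this energy on the quadratic interpolant itself, which makes kernel monotonicity unnecessary. The proof of Theorem 3 adapts the comparison idea of Campanato's regularity method.

## 2. A three-point criterion

Write $\beta=1-\alpha$ and $\mu=\beta(1+\beta)\le2\beta$. For $\rho>0$ put

$$q=\frac{\rho}{1+\rho},\qquad h=q\rho^{(1+\beta)/2},\qquad P_m=\frac{\rho^{-m(1+\beta)/2}}{(1+\rho)^2}\int_0^1\theta^2(1-\theta)^m(\rho+\theta)^{\beta-m}d\theta\quad(m=0,1,2),$$

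$$a=\frac2\alpha+\beta+2q-\mu P_2,\qquad b=h+\mu P_1,\qquad c=\mu P_0 .$$

**Lemma 5.** *Let $\mathcal I\subset(0,\infty)$ be compact and $0<G<2/\alpha+\beta$. Suppose that*

$$G>c\quad\text{and}\quad a-G>\frac{b^2}{G-c}\qquad\text{for all }\rho\in\mathcal I. \tag{5}$$

*Then the conclusion of Theorem 1 holds for this $\mathcal I$ and $G$.*

*Proof.* Write $\delta_n=\delta_nu$, $v_n=\tau_n^{-\alpha/2}\delta_n$ and $c_\alpha=\alpha/\Gamma(3-\alpha)$. Then $p(t)=c_\alpha\mu t^{-1-\alpha}$. Let $H_n$ denote the integral in $\mathcal G_n$.

Let $n\ge2$ and $\rho=\rho_n$. Newton's interpolation formula gives, for $0\le\theta\le1$,

$$u^n-U_n(t_n-\theta\tau_n)=\theta\delta_n+\theta(1-\theta)\,q\,(\delta_n-\rho\delta_{n-1}), \tag{6}$$

$$u^{n-1}-U_n(t_{n-1}-\theta\tau_{n-1})=\frac{\theta}{1+\rho}\Big((\rho+\theta)\delta_{n-1}+\frac{1-\theta}{\rho}\delta_n\Big). \tag{7}$$

In (1), for $s\le t_{n-1}$, use the identity

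$$2\langle\delta_n,u^n-U_n\rangle=\|u^n-U_n\|^2-\|u^{n-1}-U_n\|^2+\|\delta_n\|^2 .$$

For $s\le t_{n-2}$ we have $U_n=U_{n-1}$ and $p(t_n-s)\le p(t_{n-1}-s)$. Therefore

$$\begin{aligned}2\langle L_nu,\delta_n\rangle\ge{}&H_n-H_{n-1}+\omega(\tau_n)\|\delta_n\|^2+2\int_{I_n}p(t_n-s)\langle\delta_n,u^n-U_n\rangle\,ds\\&-\int_{I_{n-1}}p(t_n-s)\|u^{n-1}-U_n\|^2ds .\end{aligned}$$

By (6) and (7), the last three terms, divided by $c_\alpha$, are respectively

$$\frac\mu\alpha\|v_n\|^2,\qquad 2(1+\beta+q)\|v_n\|^2-2h\langle v_n,v_{n-1}\rangle,$$

$$-\mu\big(P_0\|v_{n-1}\|^2+2P_1\langle v_n,v_{n-1}\rangle+P_2\|v_n\|^2\big).$$

Since $\mu/\alpha+2(1+\beta)=2/\alpha+\beta$, we obtain

$$2\langle L_nu,\delta_n\rangle\ge\mathcal G_n-\mathcal G_{n-1}+c_\alpha\Big[(a-G)\|v_n\|^2-2b\langle v_n,v_{n-1}\rangle+(G-c)\|v_{n-1}\|^2\Big].$$

By (5) and compactness, the bracket is at least a positive constant times $\|v_n\|^2$.

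For $n=1$ the same calculation gives $2\langle L_1u,\delta_1\rangle=\mathcal G_1+c_\alpha(2/\alpha+\beta-G)\|v_1\|^2$. ∎

## 3. Proof of Theorem 1

### 3.1 Bounds on $P_m$

Directly from the definition, $P_0\le\frac13(1+\rho)^{\beta-2}\le\frac1{3(1+\rho)}$. For $\rho\ge1$,

$$P_1\le\frac{\rho^{(\beta-3)/2}}{12(1+\rho)^2}\le\frac1{48},\qquad hP_1\le\frac1{96},\qquad P_2\le\frac1{120}. \tag{8}$$

Both $P_1$ and $P_2$ decrease in $\rho$. By Hölder's inequality they are log-convex in $\beta$, so it suffices to bound them at $\beta=0$ and $\beta=1$.

At these two values, $P_1$ is at most $\rho^{-1/2}/(6(1+\rho)^2)$ and $1/(12\rho(1+\rho)^2)$, respectively. For $\rho=1/10$, the two values of $P_2$ are

$$\frac{10}{1.21}\Big(\frac{58}{75}-0.264\ln11\Big)<1.16,\qquad \frac{100}{1.21}\big(0.034+0.0121\ln11\big)<5.22 .$$

For $\rho=1/5$, the inequality $\rho+\theta\ge2\sqrt{\rho\theta}$ bounds them by $0.37$ and by $\frac{25}{1.44}\cdot\frac{\sqrt5}2\cdot\frac{16}{315}<1$. Hence

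$$\rho\ge\tfrac1{10}:\ \ P_1\le0.69,\ \ P_2\le1.16\cdot4.5^\beta;\qquad\qquad \rho\ge\tfrac15:\ \ P_1\le0.29,\ \ P_2\le1. \tag{9}$$

### 3.2 The interval $[1/10,R]$

Take $G=\frac{1+2R}{1+R}=\frac{R^{3/2}}{1+R}=1.82948\ldots$. Then

$$a-G=\ell+(2-G+2q)-\mu P_2,\qquad \ell=\frac{\beta(3-\beta)}{1-\beta}.$$

**Case $1/10\le\rho\le1$.** Here $h\le q\le\frac12$ and $G-c\ge G-2/3.3>1.22$. By (9), $b^2\le5q^2+\frac54(0.69\mu)^2$. Thus

$$\frac{b^2}{G-c}\le4.1q^2+\frac{\mu^2}2<2-G+2q+\frac{\mu^2}2 .$$

After division by $\mu$, it remains to prove

$$\frac{3-\beta}{1-\beta^2}\ge F(\beta):=1.16\cdot4.5^\beta+\frac{\beta(1+\beta)}2 .$$

The function $F$ is increasing and convex, with $F(\frac12)<2.84$ and $F(1)=6.22$.

The left side exceeds $2.9$, because $2.9\beta^2-\beta+0.1>0$. This settles $\beta\le\frac12$.

For $\beta\ge\frac12$, convexity gives $F(\beta)\le6.22\beta$. So we need $3-7.22\beta+6.22\beta^3\ge0$. The minimum of this cubic on $[0,\infty)$ is $3-\frac23\cdot7.22\sqrt{7.22/18.66}>0.005$.

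**Case $1\le\rho\le R$.** Here $G-c\ge G-\frac13>1.49$. Since $R+R^2<29$,

$$h^2P_0\le\frac{\rho^3}{3(1+\rho)^4}(\rho+\rho^2)^\beta\le\frac9{256}\,29^\beta .$$

By (8), $b^2-h^2\le\mu(\frac1{48}+\frac2{48^2})$. Therefore

$$\mu P_2+\frac{b^2}{G-c}=\mu P_2+\frac{h^2}G+\frac{b^2-h^2+h^2c/G}{G-c}\le\frac{h^2}G+\mu\,(0.023+0.013\cdot29^\beta).$$

Put $h_0=\rho^{3/2}/(1+\rho)\le G$. Then $h^2=h_0^2\rho^\beta$, so $h^2/G\le h_0^2/G+G(R^\beta-1)$.

The function $\Phi(\rho)=2-G+2q-h_0^2/G$ satisfies $\Phi(0)>0$ and $\Phi(R)=0$. Its derivative has the sign of $2G(1+\rho)-\rho^2(3+\rho)$. This expression changes sign exactly once on $(0,\infty)$, from positive to negative. Hence $\Phi\ge0$ on $[0,R]$.

Combining these estimates,

$$a-G-\frac{b^2}{G-c}\ge\ell-\beta\,\Theta(\beta),\qquad \Theta(\beta)=G\,\frac{R^\beta-1}\beta+(1+\beta)(0.023+0.013\cdot29^\beta).$$

The function $\Theta$ is entire and has positive Taylor coefficients. Using $\ln R=1.58197\ldots$, the first three are $2.930\ldots$, $2.369\ldots$ and $1.324\ldots$. Since $\Theta(1)=G(R-1)+0.8<7.88$, the remaining coefficients sum to less than $2$. So on $(0,1)$,

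$$\Theta(\beta)\le2.94+2.37\beta+1.33\beta^2+2\beta^3,\qquad \ell/\beta\ge3+2\beta+2\beta^2+2\beta^3 .$$

Thus $\ell/\beta-\Theta\ge0.06-0.37\beta+0.67\beta^2$. This is positive, since $0.37^2<4\cdot0.06\cdot0.67$. So (5) holds.

### 3.3 The interval $[1/5,R_\alpha]$

Note that $\phi=h-q$ and $\phi(4)\le\frac45(1+2\beta)\le0.9/\alpha$. Thus $R_\alpha>4$. Take

$$G=h(R_\alpha)+0.14\beta=\frac1\alpha+0.54\beta+q(R_\alpha),\qquad \tfrac45<q(R_\alpha)<1 .$$

Then $G<2/\alpha+\beta$. We show $b+c<G<a-b$, which implies (5).

*The inequality $b+c<G$.* By §3.1:

- On $[\frac15,1]$, $\ b+c\le\frac12+2(\frac5{18}+0.29)<1.8<G$.
- On $[1,4]$, $\ b+c\le0.9/\alpha+\frac45+2\beta(\frac16+\frac1{48})<G$.
- On $[4,R_\alpha]$, $\ b+c\le h(R_\alpha)+2\beta(\frac1{15}+\frac1{1200})<G$.

*The inequality $G<a-b$.* On $[\frac15,1]$ we have $h\le2q$. By (9) and $1/\alpha\ge1+\beta+\beta^2$,

$$a-b-G>\beta\Big(\frac1\alpha+0.46-1.29(1+\beta)\Big)\ge\beta(0.17-0.29\beta+\beta^2)>0 .$$

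The function $h-2q=q(\rho^{(1+\beta)/2}-2)$ increases wherever it is positive, and it is positive at $R_\alpha$. So its maximum on $[1,R_\alpha]$ is attained at $R_\alpha$. On this interval, (8) gives

$$a-b-G\ge\frac2\alpha+\beta-2\phi(R_\alpha)-0.14\beta-2\beta\Big(\frac1{48}+\frac1{120}\Big)=\frac\beta{600}>0 .$$

Lemma 5 now proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Part 1.** Take scalar data with $\delta_ku=\tau_k^{1/2}$, and let $\alpha\to1$. The part of (1) over $s\le t_{k-1}$ tends to $0$. By (6), $L_ku\to\tau_k^{-1}\big(\delta_ku+q(\delta_ku-\rho\delta_{k-1}u)\big)$ for $k\ge2$. Therefore

$$\mathcal B_n(u)\to1+(n-1)\frac{1+2\rho-\rho^{3/2}}{1+\rho}.$$

For $\rho>R$ this is negative when $n$ is large.

**Part 2.** Let $\tau_1=m$, a large integer, and $\tau_k=1$ for $k\ge2$. Let $v^k=\mathbf 1_{k\ge2}$ and $w^k=(k-2)_+$. Then

$$\mathcal B_n(w-xv)=B_2x^2-B_1x+B_0,\qquad B_2=L_2v,\quad B_1=\sum_{k=3}^nL_kv,\quad B_0=\sum_{k=3}^nL_kw .$$

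On $I_1$ the interpolant of $v$ is $-s(m-s)/(m+1)$. So (1) gives, for $2\le k\le m$,

$$L_kv=W_k+O(1),\qquad W_k=\int_0^mp(t_k-s)\frac{s(m-s)}{m+1}ds\simeq m^{1-\alpha},\qquad L_kw=O(k^{1-\alpha}).$$

Take $n=m$. Then $B_1^2\gtrsim m^{4-2\alpha}$, whereas $|B_2B_0|\lesssim m^{3-2\alpha}$. For large $m$ the discriminant is positive, so the form is indefinite.

Now let $\alpha=\frac12$, $m=100$, $n=12$. With $d=(k-1)/100$,

$$\sqrt\pi\,W_k=\frac{1000}{303}\Big((2+8d)\sqrt{1+d}-(6+8d)\sqrt d\Big).$$

Formulas (1), (6) and (7) give

$$\sqrt\pi B_2=\sqrt\pi W_2+2+\tfrac2{303}<6.91,\qquad \sqrt\pi B_1\ge\sum_{k=3}^{12}\big(\sqrt\pi W_k+(k-1)^{-1/2}\big)-\tfrac13>36,$$

$$\sqrt\pi B_0\le\sum_{i=1}^{10}\big(2\sqrt i+\tfrac1{24}i^{-3/2}\big)+\tfrac13<45.4 .$$

Since $36^2>4\cdot6.91\cdot45.4$, the form is indefinite. ∎

## 5. Proof of Theorem 3

We compare the discrete solution, on windows of many steps, with a solution of the continuous equation that has the same past. Theorem 1 controls the difference. Averaging over the start of the window then gives a contractive convolution inequality.

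From now on, implicit constants depend only on $\alpha,\nu,\Lambda,K$.

### 5.1 Preliminaries

**Reduction to scalars.** By (1), (6) and (7), the coefficient of $u^n$ in $L_nu$ is at least $\omega(\tau_n)$. So the scheme is uniquely solvable, and $e^n=\sum_k\mathcal K_{nk}(A)f^k$ for rational functions $\mathcal K_{nk}$. By the spectral theorem it suffices to treat $H=\mathbb R$ and $A=\lambda\ge0$, uniformly in $\lambda$.

**The mesh.** By (3), $\tau_j\simeq\tau_i$ for $i/4\le j\le i$. At least half of the indices in $[j,i]$ are $\ge i/2$. Hence

$$d_{ij}:=t_i-t_{j-1}\simeq(1+i-j)\tau_i\quad(j\le i),\qquad t_i\simeq i\tau_i .$$

Put $\sigma=\min\{\alpha,1-\alpha\}$ and $\kappa_l=(1+l)^{-1-\sigma}$ for $l\ge0$. Extend sequences by zero, and write $(\kappa*y)_i=\sum_{j\le i}\kappa_{i-j}y_j$. Then

$$\tau_i\tau_jd_{ij}^{-1-\alpha}\lesssim\kappa_{i-j}\,\tau_j^{1-\alpha}. \tag{10}$$

Splitting the sums at their midpoints shows that $\kappa*\kappa\lesssim\kappa$ and $\sum_{j=0}^l(1+l-j)^{\eta-1}\kappa_j\lesssim(1+l)^{\eta-1}$. The second bound implies, for $y\ge0$,

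$$\sum_{j\le n}d_{nj}^{\eta-1}(\kappa*y)_j\lesssim\sum_{j\le n}d_{nj}^{\eta-1}y_j. \tag{11}$$

**The continuous problem.** Let $S(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$, whose Laplace transform is $(z^\alpha+\lambda)^{-1}$. With $\star$ denoting convolution in time,

$$\omega\star S+\lambda\,(1\star S)=1. \tag{12}$$

Pollard's theorem [8] states that $E_\alpha(-x)$ is completely monotone. Consequently $S$ is completely monotone and $S\le t^{\alpha-1}/\Gamma(\alpha)$. Convexity gives $|S'(t)|\le2S(t/2)/t$, and (12) gives $\lambda tS(t)\le1$. Thus

$$0\le S\lesssim t^{\alpha-1},\qquad|S'|\lesssim t^{\alpha-2},\qquad\lambda^\nu S\lesssim t^{\eta-1}. \tag{13}$$

For continuous $V$ vanishing on $(-\infty,0]$, put

$$o_j(V)=\operatorname{osc}_{I_j}V+\frac1j\sup_{I_j}|V|,\qquad x_j(V)=\tau_j^{1-\alpha}o_j(V).$$

Also put $DV(t)=\int_{-\infty}^tp(t-s)(V(t)-V(s))\,ds$ when this converges. If $V$ is $C^1$ near $t$, then $DV(t)=(\omega\star V)'(t)$. For bounded $g$, put $\gamma_j(g)=\tau_j\sup_{I_j}|g|$.

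**Lemma 6.** *Let $V=S\star g$ and $\gamma=\gamma(g)$. Then $x(V)\lesssim\kappa*\gamma$. If $g=0$ on $I_i$, then also*

$$|V(t_i)-V(s)|\lesssim(\kappa*\gamma)_i\,\tau_i^{\alpha-2}(t_i-s)\qquad(s\in I_i).$$

*Proof.* Let $V_j=S\star(g\mathbf 1_{I_j})$. By (13), $|V_j|\lesssim\tau_j^{\alpha-1}\gamma_j$ on $I_j\cup I_{j+1}$. On $I_i$ with $i\ge j+2$,

$$|V_j|\lesssim d_{ij}^{\alpha-1}\gamma_j,\qquad|V_j'|\lesssim d_{ij}^{\alpha-2}\gamma_j .$$

Since $1/i\le1/(1+i-j)$, we get $x_i(V_j)\lesssim(1+i-j)^{\alpha-2}\gamma_j$ for all $i\ge j$. Summing over $j$ proves the first claim.

On the right half of $I_i$, the derivative bound also holds for $j=i-1$. This proves the second claim there. On the left half it follows from the first claim. ∎

**Lemma 7.** *Let $V$ be as above, continuous and zero on $(-\infty,0]$. If $|V(t_i)-V(s)|\le\xi\tau_i^{\alpha-2}(t_i-s)$ on $I_i$, then*

$$\tau_i|L_iV-DV(t_i)|\lesssim\xi+(\kappa*x(V))_i .$$

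*Proof.* Let $U_i$ interpolate the nodal values of $V$. Then

$$L_iV-DV(t_i)=\int_0^{t_i}p(t_i-s)(V-U_i)(s)\,ds. \tag{14}$$

For $j<i$ we have $|V-U_i|\lesssim o_j+o_{j+1}$ on $I_j$, and $\int_{I_j}p(t_i-s)ds\lesssim\tau_jd_{ij}^{-1-\alpha}$. On $I_i$, formula (6) gives

$$|V-U_i|\lesssim(\xi\tau_i^{\alpha-1}+o_i+o_{i-1})\,(t_i-s)/\tau_i .$$

Hence $\tau_i|L_iV-DV(t_i)|\lesssim\xi+\sum_{j\le i}\tau_i\tau_jd_{ij}^{-1-\alpha}o_j$. Apply (10). ∎

### 5.2 The residual of the linear interpolant

Let $E$ be the piecewise linear interpolant of $(e^n)$. Put

$$g=DE+\lambda E,\qquad o=o(E),\qquad x=x(E),\qquad\gamma=\gamma(g),\qquad y_i=\tau_i|f^i| .$$

Since $DE=\omega\star E'$, the function $g$ is continuous and $g(0)=0$. By (12), $E=S\star g$. We claim

$$\gamma\lesssim\kappa*(x+y). \tag{15}$$

At the nodes, $g(t_i)=f^i+DE(t_i)-L_ie$. Lemma 7 therefore gives $\tau_i|g(t_i)|\lesssim y_i+(\kappa*x)_i$. Since $\lambda E$ is affine on $I_i$,

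$$\sup_{I_i}|g|\le|g(t_{i-1})|+|g(t_i)|+\operatorname{osc}_{I_i}DE .$$

By (10), it remains to show that

$$|DE(t)-DE(t_i)|\lesssim\sum_{j\le i}\tau_jd_{ij}^{-1-\alpha}o_j\qquad(t\in I_i). \tag{16}$$

The difference equals $\int_0^{t_i}\Psi E'\,ds$, where $\Psi(s)=\omega(t-s)\mathbf 1_{s<t}-\omega(t_i-s)$. Let $k=\lfloor i/3\rfloor$.

For $k<j\le i$ we have $\tau_j\simeq\tau_i$, and the mean of $|\Psi|$ over $I_j$ is $\lesssim\tau_jd_{ij}^{-1-\alpha}$. This follows by direct integration if $j\ge i-1$, and from the mean value theorem otherwise. So these intervals contribute as in (16).

If $k\ge1$, then $t_k\simeq t_i$. On $[0,t_k]$ we have $|\Psi|\lesssim\tau_it_i^{-1-\alpha}$ and $|\Psi'|\lesssim\tau_it_i^{-2-\alpha}$. Integrate by parts and use $t_kE(t_k)=\int_0^{t_k}(E+sE')\,ds$. This gives

$$\Big|\int_0^{t_k}\Psi E'\,ds\Big|\lesssim\tau_it_i^{-2-\alpha}\int_0^{t_k}(|E|+s|E'|)\,ds\lesssim\tau_it_i^{-2-\alpha}\sum_{j\le k}j\tau_jo_j\lesssim t_i^{-1-\alpha}\sum_{j\le k}\tau_jo_j .$$

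This proves (16), and hence (15).

### 5.3 A local energy estimate

For an integer $J\ge0$ put $z^J=\kappa*(x\mathbf 1_{\le J}+y)$. We claim

$$x_{J+1}\lesssim z^J_{J+1}\quad(J\ge0),\qquad\qquad\|x\|_{\ell^2(J,n]}\le C_1\|z^J\|_{\ell^2(J,n]}\quad(K\le J<n\le2J), \tag{17}$$

with $C_1$ independent of $J$ and $n$.

Let $V=S\star(g\mathbf 1_{[0,t_J]})$. Then $V=E$ on $[0,t_J]$. For $t>t_J$ the function $V$ is smooth, and $DV+\lambda V=0$ by (12).

By (15), $\gamma\mathbf 1_{\le J}\lesssim z^J$. Since $\kappa*z^J\lesssim z^J$, Lemmas 6 and 7 give

$$x(V)\lesssim z^J,\qquad\tau_i|L_iV+\lambda V(t_i)|\lesssim z_i^J\quad(i>J).$$

The difference $w^i=e^i-V(t_i)$ therefore vanishes for $i\le J$ and satisfies

$$L_iw+\lambda w^i=\tilde f^i,\qquad\tau_i|\tilde f^i|\lesssim z_i^J\quad(i>J).$$

Moreover,

$$x_i\le x_i(V)+\tau_i^{1-\alpha}\Big(|\delta_iw|+\frac1i\max\{|w^{i-1}|,|w^i|\}\Big). \tag{18}$$

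For $i=J+1$, the lower bound on the leading coefficient gives $|w^i|\lesssim\tau_i^\alpha|\tilde f^i|$. This proves the first claim in (17).

For the second claim, apply (2) to $w$ and sum over $J<i\le n$. We have $\mathcal G_J=0$ and $\sum_iw^i\delta_iw\ge0$. By Cauchy–Schwarz,

$$\sum_{J<i\le n}\tau_i^{-\alpha}|\delta_iw|^2\lesssim\sum_{J<i\le n}\tau_i^\alpha|\tilde f^i|^2 .$$

All these steps are comparable, because $n\le2J$. Hence $\|\tau^{1-\alpha}\delta w\|_{\ell^2(J,n]}\lesssim\|z^J\|_{\ell^2(J,n]}$.

Finally, $|w^i|\le\sqrt J\,\|\delta w\|_{\ell^2(J,n]}$, and the window has at most $J$ indices. So the sequence $i^{-1}\max\{|w^{i-1}|,|w^i|\}$ has $\ell^2(J,n]$ norm at most $\|\delta w\|_{\ell^2(J,n]}$. Now (18) gives the second claim.

### 5.4 Averaging over the window

By dominated convergence we can fix an integer $m$, depending only on $C_1$ and $\sigma$, such that

$$2C_1\sum_{l\ge1}\tilde\kappa_l\le\frac12,\qquad\tilde\kappa_l=\kappa_l\min\{1,l/m\}^{1/2}.$$

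Put $X_n=\|x\|_{\ell^2(n-m,n]}$. Let $n\ge4m+K$. Each of the $m$ integers $J\in(n-2m,n-m]$ is admissible in (17), so

$$X_n\le C(\kappa*y)_n+C_1\Big(\sum_{n-2m<i\le n}\Big|\sum_{l\ge1}\kappa_l\,x_{i-l}\,\mathbf 1_{i-l\le J<i}\Big|^2\Big)^{1/2}.$$

Here $C$ depends on $m$, but $C_1$ does not.

Take the root mean square over these $J$, and apply Minkowski's inequality to the sum over $l$. For fixed $i$ and $l$, at most $\min\{l,m\}$ of the values $J$ satisfy $i-l\le J<i$. Hence

$$X_n\le C(\kappa*y)_n+C_1\sum_{l\ge1}\tilde\kappa_l\,(X_{n-l}+X_{n-l-m}).$$

For $n<4m+K$, induction with the first claim of (17) gives $X_n\lesssim(\kappa*y)_n$. Thus, at all indices,

$$X\le C\,\kappa*y+\chi*X,\qquad\text{where }\ \chi_0=0,\quad0\le\chi\lesssim\kappa,\quad\sum_l\chi_l\le\tfrac12 .$$

If $k$ nonnegative integers sum to $l$, one of them is at least $l/k$. So the $k$-fold convolution satisfies

$$(\chi^{*k})_l\le k\,2^{1-k}\sup_{j\ge l/k}\chi_j\lesssim k^{2+\sigma}2^{-k}\kappa_l .$$

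Iterate the inequality for $X$. At each index the iteration terminates, because $\chi_0=0$. We obtain

$$x\le X\lesssim\sum_{k\ge0}\chi^{*k}*\kappa*y\lesssim\kappa*y .$$

By (15), $\gamma\lesssim\kappa*y$. Finally, $e^n=(S\star g)(t_n)$, so (13) and (11) yield

$$\lambda^\nu|e^n|\lesssim\sum_{j\le n}d_{nj}^{\eta-1}\gamma_j\lesssim\sum_{j\le n}d_{nj}^{\eta-1}\tau_j|f^j| .$$

This proves Theorem 3. ∎

## 6. Proof of Corollary 4

Normalize $M=1$. The error $e^k=u(t_k)-u^k$ satisfies $L_ke+Ae^k=\mathcal R^k$. The truncation error $\mathcal R^k$ is given by (14) with $V=u-u(0)$.

On $I_j$ the interpolation error is $\lesssim t_j^\alpha j^{-3}$, with an additional factor $(t_k-s)/\tau_k$ when $j=k$. If the stencil does not contain $t_0$, this follows from the interpolation remainder and $\tau_j\simeq t_j/j$. If it contains $t_0$, then $j\le2$, and the bound follows from (6), (7) and

$$\|u(t)-u(s)\|\lesssim t^\alpha-s^\alpha\le t^{\alpha-1}(t-s)\qquad(0\le s\le t).$$

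Put $\zeta_j=\tau_jj^{\alpha-3}\simeq\tau_j^{1-\alpha}t_j^\alpha j^{-3}$. By (10),

$$\tau_k\|\mathcal R^k\|\lesssim\sum_{j\le k}\tau_k\tau_jd_{kj}^{-1-\alpha}t_j^\alpha j^{-3}\lesssim(\kappa*\zeta)_k .$$

Theorem 3 and (11) now give $\|A^\nu e^n\|\lesssim\sum_{j\le n}d_{nj}^{\eta-1}\zeta_j$. For $j\le n/2$ we have $d_{nj}\simeq t_n$. For $j>n/2$ we have $\zeta_j\simeq\zeta_n$, and $\sum_{n/2<j\le n}d_{nj}^{\eta-1}\lesssim n\,t_n^{\eta-1}$. This proves (4).

If $\tau_j\simeq N^{-r}j^{r-1}$, then (4) becomes

$$\|A^\nu e^n\|\lesssim\begin{cases}N^{-r}\,t_n^{\eta-1},&r<3-\alpha,\\ N^{-r}\,t_n^{\eta-1}\ln(1+n),&r=3-\alpha,\\ N^{-(3-\alpha)}\,t_n^{\eta-(3-\alpha)/r},&r>3-\alpha,\end{cases}$$

with constants that also depend on $r$ and on the constants in $\simeq$. The maximum over $n$ is $O(N^{-\min\{r\eta,\,3-\alpha\}})$.

For derivative bounds in $L^2$, take $\nu=\frac12$, so that $\eta=\alpha/2$. For derivative bounds in $H_0^1$, note that $A^{1/2}$ commutes with $\mathcal K_{nk}(A)$. Apply the same argument with $\nu=0$, so that $\eta=\alpha$, to $A^{1/2}e^n$ and $A^{1/2}\mathcal R^k$. ∎

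## References

1. C. Quan, X. Wu, *$H^1$-norm stability and convergence of an L2-type method on nonuniform meshes for subdiffusion equation*, SIAM J. Numer. Anal. 61 (2023); arXiv:2205.06060.
2. H.-L. Liao, N. Liu, X. Zhao, *Asymptotically compatible energy of variable-step fractional BDF2 scheme for the time-fractional Cahn–Hilliard model*, IMA J. Numer. Anal. 45 (2025), 1425–1454. The preprint arXiv:2210.12514 has the lower endpoint $0.4753$.
3. S. Li, H. Ding, *A relaxed step-ratio constraint for time-fractional Cahn–Hilliard equations: analysis and computation*, arXiv:2508.17178.
4. N. Kopteva, *Error analysis of an L2-type method on graded meshes for a fractional-order parabolic problem*, Math. Comp. 90 (2021), 19–40.
5. C. Quan, S. Wang, S. Wang, J. Yang, *Coefficient recombination and error estimates for the L2 method for subdiffusion on nonuniform meshes*, arXiv:2610.39642.
6. H.-L. Liao, B. Ji, L. Wang, Z. Zhang, *Mesh-robustness of an energy stable BDF2 scheme with variable steps for the Cahn–Hilliard model*, J. Sci. Comput. 92 (2022).
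7. C. Quan, T. Tang, B. Wang, J. Yang, *A decreasing upper bound of energy for time-fractional phase-field equations*, arXiv:2202.12192.
8. H. Pollard, *The completely monotonic character of the Mittag-Leffler function $E_a(-x)$*, Bull. Amer. Math. Soc. 54 (1948), 1115–1116.
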